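# Unbounded energy growth in resonantly kicked spin-orbit-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time dynamics of a kicked two-component Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC) on a ring. Simulations of this model have shown beating, quasiperiodic motion and dynamical localization. We prove that bounded motion is exceptional at every rational quantum resonance, for any nonzero kick strength and any interaction strength. For a generic smooth initial state and every $\epsilon>0$, the energy after $n$ kicks exceeds $n^{1-\epsilon}$ infinitely often. The same holds for explicit states, such as those with one kink in general position, and for generic states at a generic kick period. The proof shows that, unless the energy already grows this fast, the high-momentum tail of the interacting condensate follows the bands of the noninteracting rotor. The results include the single-component kicked BEC.

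---

The quantum kicked rotor is the standard model for energy absorption in a driven quantum system. Without interactions, a kick period commensurate with $\pi$ produces quasienergy bands and ballistic energy growth [1,2]. Guarneri proved that no band is flat at a primitive resonance [3], and Casati and Guarneri showed that non-recurrent motion also occurs at generic nonresonant periods [4]. For a kicked BEC, numerical and approximate studies have found beating and instability [5], nonlinear resonances [6] and subdiffusion [7]. Rebuzzini, Wimberger and Artuso observed numerically that resonant growth survives the interaction [8]. Rigorous growth results for nonlinear Schrödinger equations on the circle include finite growth for a fractional quasilinear equation [9] and unbounded growth under random forcing [10]. Recent cascade theorems on the two-dimensional torus concern autonomous equations, whose energy is conserved [11]. To our knowledge, unbounded energy growth has not been proved for the periodically kicked Gross-Pitaevskii equation on a ring at nonzero interaction strength.

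Synthetic SOC [12] shifts the momenta of the two spin components in opposite directions, and so changes the resonance condition. Wang, Zhao and Wen [13] simulated 800 kicks of an initially uniform spin-orbit-coupled BEC at periods $\pi$, $2\pi$ and $4\pi$. They reported beating, Rabi oscillation, quasiperiodic motion and dynamical localization. Here we ask whether such bounded motion is typical over unlimited times, and answer this without any weak-coupling or few-mode approximation.

We use the model of Ref. [13]. With $p=-i\partial_x$, $\gamma_1=\gamma$ and $\gamma_2=-\gamma$, it reads
$$
i\partial_t\psi_j=\Big[\tfrac12(p+\gamma_j)^2+g\big(|\psi_1|^2+|\psi_2|^2\big)+K\cos x\sum_{n\ge1}\delta(t-nT)\Big]\psi_j .\tag{1}
$$
The components are $2\pi$-periodic and have total norm one. Solutions with initial data in the Sobolev space $H^1$ exist for all times and depend continuously on the data and on $T$. The energy after the $n$th kick is
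$$
E_n=\int_{-\pi}^{\pi}\Big[\tfrac12\sum_j|(p+\gamma_j)\psi_j|^2+\tfrac g2\big(|\psi_1|^2+|\psi_2|^2\big)^2\Big]dx .\tag{2}
$$
We call $(T,\gamma)$ *resonant* if $T/\pi$ and $\gamma$ are rational and
$$
T\notin2\pi\mathbb Z\qquad\text{or}\qquad T(\gamma+\tfrac12)\in2\pi\mathbb Z.\tag{3}
$$
For the remaining rational pairs, the motion at $g=0$ is periodic up to phases, as shown below. Condition (3) is therefore necessary for the following theorems to hold for all $g$.

**Theorem 1.** *Let $(T,\gamma)$ be resonant, $K\neq0$ and $g\in\mathbb R$. There is a finite subset $X$ of the ring, independent of $g$, with the following property. Suppose that for some $m\ge1$ the initial components are $C^{m-1}$ and piecewise smooth, and that $\partial_x^m\psi_1$ has exactly one jump, located outside $X$. Then*
$$
\limsup_{n\to\infty}E_n/n^a=\infty\qquad\text{for every }a<1.\tag{4}
$$
*For $T=4\pi$ and integer $\gamma$, one can take $X=\{0,\pi\}$.*

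Recall that a set is residual, or generic, if it contains a countable intersection of dense open sets.

**Theorem 2.** *Let $K\ne0$ and $g\in\mathbb R$.*

*(i) If $(T,\gamma)$ is resonant, then (4) holds for a residual set of normalized initial states in $C^\infty$, and in $H^s$ for each $s\geq1$. This remains true within the mirror-symmetric class $\psi_2(x)=\psi_1(-x)$ and within the single-component class $\psi_2=0$.*

*(ii) For each rational $\gamma$, the same conclusion holds for a residual set of periods $T>0$.*

Figures 3(a), 3(d) and 3(f) of Ref. [13] have resonant parameters. At these parameters, arbitrarily small smooth perturbations of the uniform state have unbounded energy, even if they preserve its mirror symmetry. The dynamical localization reported at $T=2\pi$ and $\gamma=40$ lies outside (3). By part (ii), localization fails for generic states at periods arbitrarily close to $2\pi$.

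The proof combines the band structure, a nonlinear normal form and an escape estimate. The normal form refines the idea of nonlinear smoothing for periodic Schrödinger equations [14]. The escape estimate is a minimal-velocity bound, proved with Combes-Thomas weights [15]. Related commutator methods produce energy transfer in Refs. [9,16]. The category argument follows Refs. [4,17]. The new steps are a normal form whose error can be summed over infinitely many kicks, and a bootstrap that needs no control of the low-momentum motion beyond an energy bound.

Throughout, $\gamma$ is rational. Put $\Psi=(e^{i\gamma x}\psi_1,e^{-i\gamma x}\psi_2)^{\mathsf T}$ and $L=i\partial_t-p^2/2$. Between kicks,
$$
L\Psi=g|\Psi|^2\Psi,\qquad \Psi(x+2\pi)=\Theta\Psi(x),\qquad \Theta=e^{2\pi i\gamma\sigma_z}.
$$
A kick multiplies $\Psi$ by $\kappa=e^{-iK\cos x}$, and the linear one-period operator is $F=\kappa e^{-iTp^2/2}$. We regard $\Psi$ as periodic on a longer circle and use the following notation:

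- $\|\cdot\|$ is the $L^2$ norm and $\Pi$ is the spatial mean.
- $P_\lambda$ projects onto momenta $|q|\ge\lambda$.
- $D$ is the Fourier multiplier $1/q$, with $1/0$ read as $0$. Thus $pD=1-\Pi$.
- Constants in $\lesssim$ do not depend on $n$ or $\lambda$, and $\lambda^{-\infty}$ denotes a term that is $O(\lambda^{-j})$ for every $j$.

Let $\Psi_n$ be the state just after the $n$th kick, and set $A_n=1+\|p\Psi_n\|$. Since $\int|\Psi_n|^4\lesssim A_n$, the energy is bounded below and $A_n^2\lesssim1+|E_n|$.

We first describe the bands of the first component; those of the second are obtained by $\gamma\to-\gamma$. Write $T=2\pi r/d$ in lowest terms. Up to a constant phase, the free step multiplies the $k$th Fourier coefficient of $\psi_1$ by $e^{-ikx_*}\nu_k$, where
$$
x_*=T\gamma+\pi r,\qquad \nu_k=e^{-i\pi rk(k-d)/d}.
$$
The sequence $\nu$ has period $d$, and $\sum_{k\bmod d}\nu_{k+j}\bar\nu_k=0$ unless $d$ divides $j$. Its $d$ discrete Fourier coefficients therefore have equal, nonzero modulus. Hence the free step is a combination of the translations in one coset of $H=(2\pi/d)\mathbb Z/2\pi\mathbb Z$, all with nonzero coefficients.

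Let $(2\pi/Q)\mathbb Z/2\pi\mathbb Z$ be the group generated by $x_*$ and $H$. Then $F$ acts on $(\psi_1(x+2\pi j/Q))_{j\bmod Q}$ as a matrix $F(x)$, which is entire in $x$ and unitary for real $x$. By Rellich's theorem [18], it has orthonormal eigenvectors $u_b(x)$ and eigenvalues $e^{i\phi_b(x)}$ that are real-analytic on $\mathbb R$. If (3) fails, then $d=1$ and $Q\ge2$. The $Q$ translated kicks then cancel, and $F^Q$ is a constant phase.

**Lemma 1.** *If $(T,\gamma)$ is resonant and $K\ne0$, then some $\phi_b$ is not constant.*

Ref. [3] proves more at $\gamma=0$. We give a short proof for all rational $\gamma$, by continuation to complex $x$.

*Proof.* Expand $\operatorname{tr}F(x)^{Q/d}$ over closed paths. Each path visits every coset of $H$ once. Every choice $\mathcal A$ of one point per coset occurs, in $Q/d$ cyclic orders with the same nonzero amplitude. It contributes a nonzero multiple of $\exp[-iK\sum_{\theta\in\mathcal A}\cos(x+\theta)]$. At $x+iy$, this exponential has modulus
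$$
\exp\Big[-K\sinh y\sum_{\theta\in\mathcal A}\sin(x+\theta)\Big].
$$
If $d\ge2$, then for generic real $x$ the function $-K\sin(x+\theta)$ has a unique positive maximum on each coset. If $d=1$, then (3) gives $Q=1$, and we choose $x$ with $-K\sin x>0$. In both cases one term dominates and diverges as $y\to+\infty$. The trace is therefore not constant. ∎

For real $\beta\in C_c^\infty(\mathbb R)$, define the *band map*
$$
\mathcal B\Psi(x)=\beta(x)\sum_j\overline{u_{b,j}(x)}\,\psi_1(x+2\pi j/Q),\qquad \mathcal BF=e^{i\phi_b}\mathcal B .
$$
Its values are functions on the line. If $2\gamma\in\mathbb Z$, the two components of $\Psi$ obey the same boundary condition, and we apply the same map to both. Otherwise each component has its own maps, and matrices commuting with $\Theta$ are diagonal. In either case, constant matrices commuting with $\Theta$ can be moved through $\mathcal B$.

Given $\varepsilon>0$, take the support of $\beta$ short enough. We can then modify the phase outside the support so that it has the form
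$$
\phi(x)=\phi_0+vx+\vartheta(x),\qquad \vartheta\in C_c^\infty(\mathbb R),\quad|\vartheta'|\le\varepsilon .
$$
Here $v$ is the value of $\phi_b'$ at any chosen point of the support. We say that $\mathcal B$ has velocity $v$ and width $\varepsilon$. A partition of unity gives finitely many maps of width $\varepsilon$ with $\sum\mathcal B^*\mathcal B=1$.

The momentum kernels of $\mathcal B$, $\mathcal B^*$, $\kappa$ and $e^{i\phi}$ decay rapidly away from the diagonal. These operators therefore transfer only $\lambda^{-\infty}$ from $|q|<\lambda/2$ to $|q|\ge\lambda$. We use this fact without further comment.

We next analyze one period of the interacting motion. Put $\chi=p\Psi$. On $nT<t<(n+1)T$, define
$$
\|f\|_S=\sup_t\|f\|+\|f\|_{L^4_{t,x}},\qquad \tau_n(\lambda)=\|P_\lambda\chi\|_S .
$$
We use the periodic Strichartz estimate [19]: on an interval of length $\delta\le T$ starting at $t_0$,
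$$
\sup_t\|f\|+\delta^{-1/8}\|f\|_{L^4_{t,x}}\lesssim\|f(t_0)\|+\|Lf\|_{L^{4/3}_{t,x}} .\tag{5}
$$
Applied to $\Psi$, it gives $\|\Psi\|_{L^4_{t,x}}\lesssim\delta^{1/8}$ for small $\delta$, by a continuity argument. Since $|L\chi|\lesssim|\Psi|^2|\chi|$, applying it to $\chi$ on a fixed number of short intervals gives $\|\chi\|_S\lesssim A_n$. Fourier truncations are uniformly bounded on $L^4$, so $\tau_n(\lambda)\lesssim A_n$, and $\tau_n$ is decreasing up to a constant factor.

Introduce the matrix-valued form
$$
\mathcal V(f,h)=g\big[(h^\dagger f)I+fh^\dagger\big]
$$
and the corrected field
$$
z=\Psi+D(W\Psi),\qquad W=DV,\qquad V=\mathcal V(\Psi,\Psi).
$$
Let $z_n$ be its value after the $n$th kick. Since $D$ maps $L^1$ to $L^\infty$, we have $|W|\lesssim1$, $\|z_n\|\lesssim1$ and $\|pz_n\|\lesssim A_n$.

**Lemma 2.** *There are unitary matrices $U_n(q)$ commuting with $\Theta$, with $|U_n(q)-U_n(q')|\lesssim|1/q-1/q'|$, such that for $\lambda\ge16A_n^2$,*
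$$
\|P_\lambda(z_{n+1}-FU_n(p)z_n)\|\lesssim A_n^2\lambda^{-3}\tau_n(\lambda/16)+\lambda^{-\infty},\tag{6}
$$
$$
\tau_n(\lambda)\lesssim\|pP_\lambda z_n\|+\lambda^{-3/4}\tau_n(\lambda/8),\qquad \|pP_\lambda z_n\|\lesssim\tau_n(\lambda/8).\tag{7}
$$

*Proof.* We compute with smooth solutions; the final estimates extend to $H^1$ by continuity. Write $A=A_n$.

*Step 1: identities.* We have $\mathcal V(f,h)k=\mathcal V(k,h)f$ and $p\mathcal V(f,h)=\mathcal V(pf,h)-\mathcal V(f,ph)$. For a matrix function $Y$, Leibniz' rule gives
$$
\begin{aligned}
i\partial_t\mathcal V(f,h)&=\tfrac12p[\mathcal V(pf,h)+\mathcal V(f,ph)]+\mathcal V(Lf,h)-\mathcal V(f,Lh),\\
L(Yf)&=YLf-(pY)(pf)+(i\partial_tY-\tfrac12p^2Y)f .
\end{aligned}\tag{8}
$$
We also need
$$
\begin{aligned}
(p^2+L)[\mathcal V(f,h)k]={}&p[\mathcal V(pf,h)k+\mathcal V(f,h)pk]-\mathcal V(pf,h)pk\\
&+\mathcal V(Lf,h)k-\mathcal V(f,Lh)k+\mathcal V(f,h)Lk .
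\end{aligned}\tag{9}
$$
For input momenta $q_1,q_2,q_3$ and $q=q_1-q_2+q_3$, this is the identity $\frac12(q^2+q_1^2-q_2^2+q_3^2)=q(q_1+q_3)-q_1q_3$.

Set
$$
N=L\Psi=\tfrac12V\Psi,\qquad M=\mathcal V(\Psi,\chi),\qquad G=\tfrac12M\Psi,\qquad J=M+\tfrac12pV,
$$
and let $V_0=\Pi V$ and $M_0=\Pi M$. Then $L\chi=pN=V\chi-G$. Because $\mathcal V(N,\Psi)=\mathcal V(\Psi,N)$, Eq. (8) gives $i\partial_tV=pJ$. Hence $V_0$ is constant in time, $pW=V-V_0$ and $i\partial_tW=J-M_0$. The second line of (8) now yields
$$
(L-V_0)(\chi+W\Psi)=G-M_0\Psi+WN-V_0W\Psi .\tag{10}
$$
Finally, put $R=WV-V_0W$. Its mean is
$$
R_0=\Pi(WV)=\sum_{q\ne0}\hat V_q\hat V_q^\dagger/q .
$$
Both $V_0$ and $R_0(t)$ are Hermitian and commute with $\Theta$.

*Step 2: normal form.* We use $\|\Psi\|\lesssim1$, $\|\chi\|\lesssim A$, $|\Psi|^2\lesssim A$ and $|DY|+|\Pi Y|\lesssim\|Y\|_{L^1}$. These imply
$$
\begin{gathered}
|W|+|V_0|+|DR|+|R_0|\lesssim1,\qquad |V|+|DM|+|M_0|\lesssim A,\\
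|M|+|J|+|pV|\lesssim A^{1/2}|\chi|,\qquad |N|\lesssim A^{3/2},\qquad|pN|\lesssim A|\chi| .
\end{gathered}
$$
Write $\equiv$ for equality up to terms that these estimates bound pointwise by a multiple of $(A+|\chi|)^3$. Such terms have $L^{4/3}_{t,x}$ norm $O(A^3)$.

Equation (9) gives
$$
(p^2+L)G\equiv p(M\chi),\qquad(p^2+L)N\equiv Vp\chi .\tag{11}
$$
Moreover,
$$
\begin{aligned}
(p^2+L)(WN)-W(p^2+L)N&=(V-V_0)pN+(pV+M-M_0)N,\\
p^2(W\Psi)-Wp\chi&=2(V-V_0)\chi+(pV)\Psi,\\
pR&=(V-V_0)V+WpV-V_0(V-V_0).
\end{aligned}
$$
It follows that
$$
(p^2+L)(WN)-V_0p^2(W\Psi)\equiv Rp\chi\equiv p(R\chi).\tag{12}
$$

To remove the right-hand sides $p(M\chi)$ and $p(R\chi)$, use the following consequence of (8):
$$
p(Y\chi)+L\big((DY)\chi\big)=(\Pi Y)p\chi+\big(iD\partial_tY+\tfrac12pY\big)\chi+(DY)pN .\tag{13}
$$
For $Y=M$ and $Y=R$, we compute
$$
\begin{aligned}
iD\partial_tM+\tfrac12pM&=(1-\Pi)\mathcal V(\chi,\chi)+D[\mathcal V(N,\chi)-\mathcal V(\Psi,pN)],\\
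iD\partial_tR&=(1-\Pi)(WJ)+D[(J-M_0)V-(V-V_0)J-V_0(J-M_0)] .
\end{aligned}
$$
These matrices, and $pR$, are $O(A^2+|\chi|^2)$. In both cases the right-hand side of (13) is therefore $\equiv(\Pi Y)p\chi$.

Define
$$
\Xi=G+(DM)\chi+WN+(DR)\chi,\qquad |\Xi|\lesssim A(A+|\chi|).
$$
Apply $p^2$ to (10), note that $p^2(\chi+W\Psi)=p^3z$, and use (11)–(13). The terms $M_0p\chi$ cancel, leaving $(L-V_0)(p^3z+\Xi)\equiv R_0p\chi$. Since $D(p^3z+\Xi)=p\chi+p(W\Psi)+D\Xi\equiv p\chi$, we obtain
$$
(L-V_0-R_0D)(p^3z+\Xi)=\mathcal E,\qquad \mathcal E\equiv0 .\tag{14}
$$

*Step 3: tails.* We have shown that $\|\mathcal E\|_{L^{4/3}_{t,x}}\lesssim A^3$, $\|\Xi\|\lesssim A^2$ and $\|p(W\Psi)\|\lesssim A$. Regard $V_0$ and $R_0$ as fixed coefficients. Each term of these three expressions is then multilinear in at most seven factors $\Psi$ or $\Psi^\dagger$. Our bounds use only the norm $\sup_t\|f\|+A^{-1}\|pf\|_S$ of each factor, which is $O(1)$ for $\Psi$ and its truncations.

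Split each factor at momentum $\lambda/8$. A term with only low factors is annihilated by $P_\lambda$. Every other term contains $P_{\lambda/8}\Psi$, whose norm is $\lesssim\tau/A$, where $\tau=\tau_n(\lambda/8)$. Thus
$$
\|P_\lambda\Xi\|\lesssim A\tau,\qquad\|P_\lambda p(W\Psi)\|\lesssim\tau,\tag{15}
$$
and $\mathcal E$ is the sum of a term annihilated by $P_\lambda$ and a term of $L^{4/3}_{t,x}$ norm $\lesssim A^2\tau$.

Let $\mathcal U(t)$ be the propagator of $p^2/2+V_0+R_0(t)D$ from time $nT$. It is a unitary Fourier multiplier. It obeys (5) over one period, because $V_0+R_0D$ is bounded. Duhamel's formula for (14) gives
$$
\sup_t\|p^3P_\lambda(z-\mathcal Uz_n)\|\lesssim A^2\tau .\tag{16}
$$
The second inequality in (7) follows from (15). For the first, write
$$
P_\lambda\chi=P_\lambda p\,\mathcal Uz_n+P_\lambda p(z-\mathcal Uz_n)-P_\lambda(W\Psi).
$$
Estimate the first term by (5). For the other two, use (15), (16) and the Sobolev inequality $\|P_\lambda f\|_{L^4}\lesssim\lambda^{-3/4}\|pP_\lambda f\|$.

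At the end of the period, $\mathcal U=e^{-iTp^2/2}U_n(p)$, where $U_n(q)$ is the propagator of the matrix $V_0+R_0(t)/q$. This matrix has the stated properties. The kick leaves $W$ unchanged, so it sends $z$ to $\kappa z+[D,\kappa](W\Psi)$. The commutator has kernel $\hat\kappa_{q-q'}(1/q-1/q')$. Hence
$$
\|P_\lambda[D,\kappa](W\Psi)\|\lesssim\lambda^{-2}\|P_{\lambda/2}(W\Psi)\|+\lambda^{-\infty}.
$$
Together with (15) and (16) at $\lambda/2$, this proves (6). ∎

We now follow the tail through many kicks. Fix a band map of velocity $v$ and width $\varepsilon$, and put $y_k=\mathcal Bz_k$. Define $r_0=0$, and for $k\ge1$ define $r_k$ by
$$
y_k=e^{i\phi}U_{k-1}(p)y_{k-1}+r_k .
$$
Then $\|r_k\|\lesssim1$. By the bound on $U(q)-U(q')$, the commutator of $\mathcal B$ with $U_{k-1}(p)$ gains a factor $\mu^{-2}$ at momenta of size at least $\mu$. Equations (6) and (7) therefore give, for $\mu\ge64A_{k-1}^2$,
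$$
\|\mathbf 1_{|p|\ge\mu}r_k\|\lesssim A_{k-1}^2\mu^{-3}\tau_{k-1}(\mu/32)+\mu^{-\infty}.\tag{17}
$$

**Lemma 3.** *Fix $B\ge1$, a sign $\sigma$ and a time direction $\pm$. For $0\le i\le\ell\le\lambda^B$, let*
$$
k_i=n\pm i\ge0,\qquad\mu_i=\lambda-\lambda^{3/4}+(\pm\sigma v-2\varepsilon)i .
$$
*Then, for large $\lambda$,*
$$
\|\mathbf 1_{\sigma p\ge\lambda}y_n\|\le\|\mathbf 1_{\sigma p\ge\mu_\ell}y_{k_\ell}\|+\sum_{i=0}^{\ell}\|\mathbf 1_{\sigma p\ge\mu_i}r_{k_i}\|+\lambda^{-\infty}.\tag{18}
$$

*Proof.* Take a unit vector $\xi_n$ with momenta $\sigma p\ge\lambda$. Evolve it in the chosen direction by the unitary recursion $\xi_k=e^{i\phi}U_{k-1}(p)\xi_{k-1}$. Then
$$
\langle\xi_k,y_k\rangle-\langle\xi_{k-1},y_{k-1}\rangle=\langle\xi_k,r_k\rangle .
$$
It suffices to show that $\|\mathbf 1_{\sigma p<\mu_i}\xi_{k_i}\|=\lambda^{-\infty}$.

Truncate the Fourier transform of $\vartheta$ at frequency $\lambda^{1/2}$, and call the resulting entire phase $\tilde\phi$. This changes the evolution by $\lambda^{-\infty}$ over $\lambda^B$ steps. With $\delta=\lambda^{-1/2}$, we have $\operatorname{Im}\tilde\phi(x+i\sigma\delta)=\sigma\delta\phi'(x)+O(\delta^2)$ uniformly in $x$. Consequently,
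$$
\|e^{-\delta\sigma p}e^{\pm i\tilde\phi}e^{\delta\sigma p}\|=\sup_x|e^{\pm i\tilde\phi(x+i\sigma\delta)}|\le e^{-\delta(\pm\sigma v-2\varepsilon)} .
$$
The unitary multipliers $U_k(p)$ commute with this weight. For the truncated evolution, it follows that $\|e^{-\delta\sigma p}\xi_{k_i}\|\le e^{-\delta(\mu_i+\lambda^{3/4})}$. The part with $\sigma p<\mu_i$ thus has norm at most $e^{-\lambda^{1/4}}$. ∎

The next result contains the mechanism behind both theorems. Slow energy growth forces the outward-moving part of the initial state to be smoother than assumed.

**Proposition.** *Let $\Psi_0\in H^s$ with $s\ge1$, and suppose that $E_n=O(n^a)$ with $0\le a<1$. Let $\mathcal B$ have velocity $v$ and width $\varepsilon<|v|/2$, and put $\sigma=\operatorname{sgn}v$. Then*
$$
\|\mathbf 1_{\sigma p\ge\lambda}\mathcal B\Psi_0\|\lesssim\lambda^{-s-1+a}.\tag{19}
$$

*Proof.* We have $A_n\lesssim(n+1)^{a/2}$. Also $z_0-\Psi_0\in H^{s+1}$, since $H^s$ is an algebra. Consider the statement
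$$
(\mathrm H_\alpha):\qquad\text{for every }c>0,\quad \tau_n(\lambda)\lesssim_c\lambda^\alpha\quad\text{whenever }\lambda\ge c(n+1).
$$
It holds for $\alpha=a/2$. Assume it for some $\alpha\in[1-s,a/2]$. We may take $\lambda$ large, since bounded $\lambda$ allows only finitely many $n$. Because $a<1$, Lemma 2 then applies throughout this region. Equation (17) becomes
$$
\|\mathbf 1_{|p|\ge\mu}r_k\|\lesssim_c\mu^{\alpha+a-3}\qquad\text{for large }\mu\ge c(k+1).\tag{20}
$$

Fix $c$, and choose a finite family of band maps of width $\varepsilon=c/16$ with $\sum\mathcal B^*\mathcal B=1$. Let $\lambda\geq c(n+1)$. For each map and each sign $\sigma$, there are two cases.

*Case 1: $(\sigma v+2\varepsilon)n\le\lambda/2$.* Apply (18) backward to time zero. Along the way, $\mu_i\ge\lambda/4\ge c(k_i+1)/4$. By (20),
$$
\|\mathbf 1_{\sigma p\ge\lambda}y_n\|\lesssim\|P_{\lambda/8}z_0\|+(n+1)\lambda^{\alpha+a-3}.\tag{21}
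$$

*Case 2: $(\sigma v+2\varepsilon)n>\lambda/2$.* Now $\sigma v-2\varepsilon\ge c/4$ and $\lambda\lesssim n$. Apply (18) forward with $\ell=\lfloor\lambda^{2s+4}\rfloor$. We have $\mu_i\ge\lambda/2+ci/4\ge c(k_i+1)/4$. The terminal term is
$$
\lesssim A_{k_\ell}/\mu_\ell\lesssim\ell^{-1/2}\lesssim\lambda^{-s-2},
$$
and the errors sum to $O(\lambda^{\alpha+a-2})$. Since $\lambda\lesssim n$ and $\alpha\ge1-s$, Eq. (21) holds again.

Summing over the band maps bounds $\|P_{2\lambda}z_n\|$ by the right-hand side of (21). Multiply by $\lambda$ and sum the squares over dyadic scales. This gives
$$
\|pP_{2\lambda}z_n\|\lesssim\lambda^{1-s}+(n+1)\lambda^{\alpha+a-2}\lesssim\lambda^{1-s}+\lambda^{\alpha+a-1}.
$$
As $c$ was arbitrary, (7) yields $(\mathrm H_{\alpha'})$ with
$$
\alpha'=\max\{1-s,\ \alpha-(1-a),\ \alpha-\tfrac34\}.
$$
After finitely many repetitions we reach $(\mathrm H_{1-s})$.

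Finally, take the band map in the statement and apply (18) forward from $n=0$, as in Case 2. Here $\mu_i\ge\lambda/2+(|v|-2\varepsilon)i$. Equation (20) with $\alpha=1-s$ gives (19) with $z_0$ in place of $\Psi_0$. The difference $z_0-\Psi_0$ contributes only $O(\lambda^{-s-1})$. ∎

*Proof of Theorem 1.* By Lemma 1, choose a nonconstant band $\phi_b$, and choose $j$ such that $u_{b,j}$ is not identically zero. Let $X$ consist of the points $x+2\pi j/Q$ modulo $2\pi$, where $x\in[0,2\pi]$ and $u_{b,j}(x)\phi_b'(x)=0$. This set is finite by analyticity. For $T=4\pi$ and integer $\gamma$, we have $Q=1$ and $\phi_b'=K\sin x$, so $X=\{0,\pi\}$.

Write the position of the jump as $x_1+2\pi j/Q$ with $x_1\in[0,2\pi]$. Choose $\beta$ with $\beta(x_1)=1$ and support short enough for the Proposition to apply, with $v=\phi_b'(x_1)$. The first component of $\mathcal B\Psi_0$ is compactly supported and piecewise smooth. It is $C^{m-1}$, and its $m$th derivative has exactly one nonzero jump. By integration by parts, its Fourier transform has modulus asymptotic to a positive multiple of $|q|^{-m-1}$ as $q\to\pm\infty$. Hence
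$$
\|\mathbf 1_{\sigma p\ge\lambda}\mathcal B\Psi_0\|\gtrsim\lambda^{-m-1/2}.
$$
Suppose that $E_n=O(n^a)$ for some $0\le a<1$. Since $\Psi_0\in H^s$ for every $s<m+\frac12$, we can choose such an $s\ge1$ with $s+1-a>m+\frac12$. This contradicts (19). ∎

*Proof of Theorem 2.* The states violating (4) lie in the union of the closed sets
$$
\Sigma_j=\{\psi:\ E_n\le j(n+1)^{1-1/j}\text{ for all }n\},\qquad j\geq1 .
$$
Suppose that $\Sigma_j$ has an interior point in one of the stated spaces. Then the defining bound holds for all smooth normalized states of the class in some $H^s$ ball. By density and continuity of each $E_n$, it holds for all normalized states of the class in that ball.

Take a smooth state in the ball and an integer $m>s$. Add to $\psi_1$ a small piecewise smooth $C^{m-1}$ function whose $m$th derivative has one jump outside $X$. In the mirror-symmetric class, also add its reflection to $\psi_2$. After normalization, the new state is still in the ball, contradicting Theorem 1. Every $\Sigma_j$ is therefore nowhere dense, which proves (i).

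For (ii), regard $\Sigma_j$ as a closed set of pairs $(T,\psi)$. Resonant periods are dense, so (i) shows that this set has no interior. The Kuratowski-Ulam theorem [20] states that a residual subset of a product of separable complete metric spaces has residual sections over a residual set of first coordinates. This proves (ii). ∎

In summary, mean-field interactions of any strength and either sign cannot keep the energy of a typical resonantly kicked condensate bounded, with or without SOC. Along a subsequence of kicks, the energy exceeds every subdiffusive power law. This holds for generic smooth states, for explicit states with a finite-order singularity, and for generic states at a generic period. The theorems do not decide the fate of the exactly uniform state, and they do not cover the antiresonance at $T=2\pi$ with integer $\gamma$. We also do not claim that the exponent in (4) is optimal. The restriction $a<1$ comes from summing the relative error $A_n^2/\lambda^2$ over about $\lambda$ kicks, while simulations suggest ballistic growth [8].
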